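# Automatic Differentiation for Inference on Chaotic Partially Observed Markov Process Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Automatic differentiation (AD) of a simulator can estimate the score of a partially observed Markov process without transition densities. Existing guarantees require the derivatives of the simulated path to stay bounded. For chaotic dynamics they do not, and the variance of a differentiable particle filter can grow exponentially with the number of observations, $N$. We characterize when this explosion can be removed. We cancel the path derivative by perturbing the random numbers, and correct for the perturbation exactly. The resulting estimator has variance $O(N)$ provided that the dynamics contract in the directions the noise cannot reach. This condition holds for every smooth dissipative simulator that has a transition density after finitely many steps, however chaotic it is. For data generated by the model, it gives a polynomial-time algorithm without any ergodicity assumption. For analytic simulators on a torus, the condition is also necessary: it is equivalent to boundedness of the Fisher information about the initial state. For topologically mixing models with a density on a compact state space, we obtain mean squared error $O(N/R)$ from $O(RN\log^2(2NR))$ simulator calls, for every data sequence with bounded measurement densities and scores.

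## 1 Introduction

A partially observed Markov process (POMP) model is often specified through a program that simulates the latent dynamics. Inference methods that use this program, and never evaluate a transition density, are called plug-and-play. Iterated filtering (Ionides et al., 2015) is a derivative-free example. Applying AD to the simulator could supply the whole score vector at a cost comparable to simulation.

Two difficulties arise. The first is that particle resampling is discontinuous. It has been addressed by Coquelin et al. (2009), Ścibior and Wood (2021), and Tan et al. (2024), whose DMOP-$\alpha$ algorithm discounts the derivatives of the particle weights. The second is that the derivative of the simulated state may grow exponentially (Metz et al., 2021). Tan et al. exclude this by assuming bounded total derivatives of the log measurement density, together with a further stability condition. Yet chaotic and nearly chaotic population dynamics are among the main motivations for simulation-based inference (Wood, 2010; Fasiolo et al., 2016). Proposition 1 gives a simple model on which DMOP-$\alpha$ has exponentially large variance for every $\alpha$.

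Score estimators based on Fisher's identity avoid path derivatives and can have variance linear in $N$ (Poyiadjis et al., 2011; Del Moral et al., 2015; Olsson and Westerborn, 2017). They require a tractable, differentiable transition density. The coupling smoother of Dau and Chopin (2023) handles intractable densities but, as its authors note, does not provide the score.

We study an estimator that we call *controlled automatic differentiation* (CAD), and prove three main results.

- One condition, stabilizability, gives variance linear in $N$ and polynomial computing cost. The existence of a transition density implies it (Theorem 2).
- For analytic simulators on a torus, stabilizability is equivalent to a property of the law of the process. When it fails, the Fisher information itself is unbounded, and CAD attains its exponential growth rate (Theorem 3).
- On a compact state space, with a density and topological mixing, the cost is nearly linear in $N$ for arbitrary data (Theorem 4). No upper or lower bound on the density is needed.

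The ingredients of CAD have a long history. Transferring a derivative to the noise by integration by parts goes back to Bismut (1984), and is used for Monte Carlo sensitivities by Fournié et al. (1999). Our regularized control is that of Hairer and Mattingly (2006). Hairer and Majda (2010) use gradient bounds of this kind to justify linear response. Kuksin et al. (2020) show that an almost surely dense range of the noise derivative suffices for such a control in proofs of mixing. The closest algorithm is the path-kernel method of Ni (2025a,b), which damps the path derivative and compensates exactly. It assumes a nonvanishing scalar diffusion coefficient, so that noise enters every coordinate, and its variance is assessed by a rough estimate. Our contributions are the necessary and sufficient condition and the complexity bounds for score estimation.

## 2 Problem Setup

The latent process takes values in $\mathbb R^d$ or the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, and is generated by

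$$X_0=x_0(\theta),\qquad X_n=F(X_{n-1},\omega_n,z_n;\theta).$$

Here $\theta\in\mathbb R^p$, the seeds $\omega_n$ are independent $\mathcal N(0,I_q)$ vectors, and the covariates $z_n$ lie in a compact metric space. One call to $F$ may contain many Euler steps. Given the states, the observations $Y_1,\dots,Y_N$ are independent with densities $g_n(y\mid X_n;\theta)$. We write $\ell(\theta)$ for the log-likelihood.

Fix the parameter $\theta$ at which the score is wanted. Let $\mathcal X$ be a closed set that contains $x_0(\theta)$ and is mapped into itself by $F(\cdot,\omega,z;\theta)$ for all $\omega$ and $z$. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. For a state on the torus, set $|x|=0$ in growth conditions. Derivatives of scalar functions are row vectors.

Two assumptions hold throughout, with bounds uniform over a neighborhood of $\theta$.

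**(A1) Smooth simulator.** The function $x_0$ is $C^1$, and $F$ is $C^\infty$ in $(x,\omega,\theta)$. The function $F$ and each of its derivatives are jointly continuous in all arguments and bounded by a polynomial in $|x|+|\omega|$.

**(A2) Smooth measurement model.** For each $n$ and $y$, the density $g_n$ is positive and $C^1$ in $(x,\theta)$. It and its first derivatives are bounded by a polynomial in $|x|$.

Noise may need several steps to spread through the state, so we group time into blocks of $m$ steps. After appending uninformative observations if necessary, $N=Km$. Let $\xi_k\in\mathbb R^{mq}$ collect the seeds of block $k$, and put $\bar X_k=X_{km}$. Write $H_k(x,\xi)$ for the state at the end of block $k$ when it starts at $x$. Write $G_k(x,\xi)$ for the product of the $m$ measurement densities along that block. AD supplies

$$A=\partial_xH_k,\qquad B=\partial_\xi H_k,\qquad b=\partial_\theta H_k .$$

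The *smoothing law* $\rho$ of the seeds has density proportional to $\prod_kG_k(\bar X_{k-1},\xi_k)$ relative to their Gaussian law.

## 3 Controlled Automatic Differentiation

Ordinary AD propagates a $d\times p$ tangent matrix by $V\mapsto AV+b$. Perturbing the seeds in direction $U$ adds $BU$. CAD chooses $U$ to minimize $|AV+b+BU|^2+\lambda|U|^2$. Define

$$\Pi_\lambda=\lambda(BB^{\mathsf T}+\lambda I)^{-1}.$$

As $\lambda\downarrow0$, this converges to the orthogonal projection $\Pi$ onto the complement of the range of $B$.

> **Algorithm 1 (CAD).**
> **Input:** seeds $\xi_{1:K}$ and $\lambda>0$.
> **Initialize** $\bar X_0=x_0(\theta)$ and $V_0=\partial_\theta x_0(\theta)$.
> **For** $k=1,\dots,K$, evaluating derivatives at $(\bar X_{k-1},\xi_k)$:
> 1. Control: $U_k=-B^{\mathsf T}(BB^{\mathsf T}+\lambda I)^{-1}(AV_{k-1}+b)$.
> 2. Correction: $\delta_k=\xi_k^{\mathsf T}U_k-\operatorname{div}U_k$.
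> 3. Increment: $s_k=\partial_\theta\log G_k+(\partial_x\log G_k)V_{k-1}+(\partial_\xi\log G_k)U_k-\delta_k$.
> 4. Update: $V_k=AV_{k-1}+b+BU_k=\Pi_\lambda(AV_{k-1}+b)$ and $\bar X_k=H_k(\bar X_{k-1},\xi_k)$.
>
> **Return** $S=\sum_ks_k$.

The divergence is taken column by column in $\xi_k$, holding $\bar X_{k-1}$ and $V_{k-1}$ fixed. It requires second derivatives of the simulator over one block.

**Theorem 1 (Score Identity).** *For every $m$, every $\lambda>0$ and every data sequence, $\partial_\theta\ell(\theta)=\mathbb E_\rho[S]$.*

The proof is in Section S1. As $\lambda\to\infty$, $S$ becomes the path derivative that DMOP-1 averages. For $m=1$ and additive nondegenerate Gaussian noise, $\lambda\downarrow0$ gives the complete-data score of Fisher's identity. Unlike the discount $\alpha$, the parameter $\lambda$ introduces no bias.

### 3.1 Drawing the seeds

A bootstrap particle filter can store the seeds of each particle and return one history, selected using the final weights. This gives an approximate draw from $\rho$. The *conditional* filter of Andrieu et al. (2010) does the same with one particle pinned to a reference history. We always use multinomial resampling.

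Algorithm 2 combines the conditional filter with a fixed lag, in the spirit of Olsson et al. (2008).

> **Algorithm 2 (Windowed smoother).**
> **Input:** integers $L\ge1$ and $J\ge2$.
> **For** $t=0,L,2L,\dots$ with $t<K$:
> 1. Put $l=\min(t+2L,K)$ and draw Gaussian seeds $\xi_{t+1:l}$.
> 2. Update these seeds $L$ times by the $J$-particle conditional filter, started at $\bar X_t$ and using weights $G_{t+1},\dots,G_l$.
> 3. Keep the seeds of blocks $t+1,\dots,\min(t+L,K)$ and advance the state.
>
> **Return** $\xi_{1:K}$.

Neither sampler uses derivatives. AD is applied only to the returned histories.

## 4 Application to Chaotic Maps

Consider the noisy doubling map, with $X_0=0$ and binary observations:

$$X_n=2X_{n-1}+\theta+\psi(\omega_n)\pmod{2\pi},\qquad \mathbb P(Y_n=1\mid X_n)=\tfrac12+\tfrac14\cos X_n. \tag{1}$$

Take $\psi(\omega)=\sigma\omega$ or $\psi(\omega)=\sigma\cos\omega$, where $0<\sigma<\pi$.

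**Proposition 1 (Explosion of DMOP-$\alpha$).** *For model (1), the DMOP-$\alpha$ score estimate, with the after-resampling likelihood and multinomial resampling, has variance at least $c\,4^N/J$. The constant $c>0$ is the same for all $N\ge1$, $J\ge2$, $\alpha\in[0,1]$ and all data.*

With $\psi(\omega)=\sigma\omega$, the transition density is bounded above and away from zero. Strong mixing therefore does not prevent the explosion. With $\psi(\omega)=\sigma\cos\omega$, the transition density is unbounded and its support moves with $\theta$, so Fisher's identity is unavailable as well.

Both versions satisfy the assumptions of Theorems 2 and 4 below. In particular, for the cosine version, the support after $n$ steps is an arc of half-length $\sigma(2^n-1)$, which eventually covers the circle.

A second example is the kicked rotor on $\mathbb T^2$,

$$v_n=v_{n-1}+\theta\sin u_{n-1}+\sigma\omega_n,\qquad u_n=u_{n-1}+v_n .$$

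Its one-step law is singular. The map $(\omega_1,\omega_2)\mapsto(u_1,v_2)$ is onto, and its Jacobian is triangular with diagonal entries $\sigma$. The two-step law therefore has a density with full support. Our assumptions on the dynamics hold with $m=2$, for every $\theta$ and every $\sigma>0$.

## 5 Theoretical Analysis of CAD

The central quantity is

$$\kappa_m=\sup\ \mathbb E\,|\Pi Ae|^2 .$$

The supremum is over starting states $x\in\mathcal X$, covariates $z_{1:m}$ and unit vectors $e$. The expectation is over Gaussian seeds. Thus $\kappa_m$ measures the part of an initial perturbation that no change of the seeds can cancel.

We use the following assumptions.

**(A3) Dissipation.** On $\mathcal X$, $\|\partial_xF\|\le Q(|\omega|)$ and $|F|\le c|x|+Q(|\omega|)$, for a polynomial $Q$ and a constant $c<1$.

**(A4) Stabilizability.** The block length satisfies $\kappa_m<1$.

**(A4-D) Existence of a density.** For every $x\in\mathcal X$ and all covariates, the law of $X_m$ given $X_0=x$ has a Lebesgue density.

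**(A5) Regular measurement scores.** If $x\in\mathcal X$ and $Y\sim g_n(\cdot\mid x;\theta)$, the partial derivative $\partial_{(x,\theta)}\log g_n(Y\mid x;\theta)$ has mean zero. Its second moment is bounded by a polynomial in $|x|$, uniformly in $n$.

**(A6) Topological mixing.** The set $\mathcal X$ is compact. For each $r>0$ there is an $n$ such that, from every state in $\mathcal X$ and under all covariates, $X_n$ has positive probability of lying in each open ball of radius $r$ centered in $\mathcal X$.

**(A7) Bounded measurement model.** At the observed data, uniformly in $n$, both $\sup_{\mathcal X}g_n/\inf_{\mathcal X}g_n$ and $\sup_{\mathcal X}|\partial_{(x,\theta)}\log g_n|$ are at most a constant $\Gamma_0$.

Assumption (A3) is automatic for compact $\mathcal X$. Assumption (A4) holds for simulators that contract in mean square, since $|\Pi Ae|\le|Ae|$. It also allows arbitrary expansion in directions reached by the noise. The derivatives in (A5) and (A7) do not pass through the simulator.

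Constants below may depend on the model, $m$ and $\lambda$, but not on $N$, $R$ or $\varepsilon$.

**Theorem 2 (Linear Variance and Polynomial Cost).** *Assumption (A4-D) implies $\kappa_m=0$, and hence (A4). Suppose that (A3), (A4) and (A5) hold, and that the data are generated by the model at $\theta$. For every sufficiently small $\lambda>0$:*

*(a) If the seeds are drawn from $\rho$, then $\mathbb E|S|^2\le CN$, where the expectation includes the data.*

*(b) Suppose also that $\mathcal X$ is convex or is the torus. Let $\hat S$ average Algorithm 1 over histories from $R$ independent bootstrap filters with $J$ particles. There are constants $C$ and $a$ such that, for $0<\varepsilon<1$ and $J\ge C(NR/\varepsilon)^a$,*

$$\mathbb P\left(|\hat S-\partial_\theta\ell(\theta)|^2>\frac{CN}{R\varepsilon}\right)\le\varepsilon .$$

Sections S2 and S3 give the proof. Sard's theorem shows that a density forces $B$ to have full rank almost surely. A compactness argument then makes $\Pi_\lambda A$ a contraction in mean square. The same contraction bounds the Fisher information that future data carry about the current state. This information bound takes the place of filter stability in part (b).

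We next show that (A4) is the right condition. Let $\mathcal X=\mathbb T^d$ and treat the initial state as the unknown parameter. Call a measurement model *normalized* if it satisfies (A2) and (A5) and $\mathbb E|\partial_x\log g_n(Y\mid x)|^2\le1$ for all $n$ and $x$. Let $\mathcal I_N$ be the supremum of the Fisher information in $Y_{1:N}$ about $X_0$. The supremum is over unit directions, initial states, covariates and normalized measurement models.

**Theorem 3 (Necessity of Stabilizability).** *Suppose $\mathcal X=\mathbb T^d$ and $F$ is real analytic in $(x,\omega)$. The following are equivalent:*

1. *$\kappa_m<1$ for some $m$.*
2. *$\sup_N\mathcal I_N<\infty$.*
3. *For some $m$ and $\lambda$, the CAD estimate for the initial state has bounded second moment, uniformly over $N$, initial states, covariates and normalized measurement models.*

*Moreover, if $\Lambda=\inf_mm^{-1}\log\kappa_m>0$, then $\mathcal I_N\ge\exp(N\Lambda)$. For each $\Lambda'>\Lambda$, some choice of $m$ and $\lambda$ then gives $\mathbb E|S|^2\le C\exp(N\Lambda')$ over the same class.*

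Statement 2 involves only the law of the latent process. Whether AD can be stabilized therefore does not depend on which analytic simulator is used for that law.

Any estimator whose conditional mean is the score has second moment at least the Fisher information. No such estimator can improve on the exponent $\Lambda$ over this class, even with access to densities. The proof, in Section S4, constructs measurements that detect displacement normal to the set reached by the noise.

Our last main result holds for fixed data, with no assumption that the model is correct.

**Theorem 4 (Nearly Linear Cost).** *Suppose (A4-D), (A6) and (A7) hold, and let $\lambda$ be sufficiently small. Then $\mathbb E_\rho|S-\partial_\theta\ell(\theta)|^2\le CN$.*

*There is also a constant $c_0$ with the following property. Run Algorithm 2 independently $R$ times, with $L=\lceil c_0\log(2NR)\rceil$ and $J=\lceil c_0L\rceil+1$. Apply Algorithm 1 to each history, project each result onto the ball of radius $(NR)^2$, and let $\hat S$ be the average. Then*

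$$\mathbb E|\hat S-\partial_\theta\ell(\theta)|^2\le CN/R,$$

*using $O(RN\log^2(2NR))$ simulator calls and $RK$ block derivative evaluations. The constants depend on the data only through $\Gamma_0$. They depend on $p$ only through Frobenius-norm bounds on derivatives involving $\theta$.*

The proof occupies Sections S5 and S6. Table 1 expresses the result in terms of a budget of $J_*$ simulator calls per observation.

| Method | Setting | Mean squared error |
|---|---|---|
| DMOP-$\alpha$, tuned (Tan et al., 2024) | Strong mixing, stable path derivatives, $N\lesssim J_*\log^2J_*\lesssim N^3$ | $O(N^{3/2}J_*^{-1/2}\log J_*)$ |
| DMOP-$\alpha$, any $\alpha$ | Model (1) | At least $c\,4^N/J_*$ |
| CAD | Theorem 4, including model (1), with $J_*\gtrsim\log^2N$ | $O(N\log^2(NJ_*)/J_*)$ |

*Table 1. Error bounds for the score.*

## 6 From the Score to the Maximum Likelihood Estimate

**Corollary 1.** *Let $\Theta$ be compact and convex. Suppose the assumptions of Theorem 4 hold at every $\theta\in\Theta$, with the same $\mathcal X$, $m$ and $\Gamma_0$. Suppose that $\ell$ is $C^2$ with $a_1NI\preceq-\nabla^2\ell\preceq a_2NI$ on $\Theta$, where $a_1>0$, and that $\ell$ has a stationary point $\hat\theta\in\Theta$. Let $\theta_{i+1}$ be the projection onto $\Theta$ of $\theta_i+\hat S_i^{\mathsf T}/(a_2N)$, where $\hat S_i$ is a fresh estimate at $\theta_i$. Then*

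$$\mathbb E[\ell(\hat\theta)-\ell(\theta_i)]\le C\{N(1-a_1/a_2)^{2i}+1/R\}.$$

Reaching an expected shortfall of $\varepsilon$ log-likelihood units thus takes $O(N\varepsilon^{-1}\log^3(2N/\varepsilon))$ simulator calls. The sufficient particle count in the corresponding optimization theorem of Tan et al. (2024) is exponential in $N$.

## 7 Computational Efficiency

For each block, $d$ reverse sweeps give $A$, $B$ and $b$. Differentiating these in the $mq$ seed coordinates gives the divergence. The number of sweeps is $O(dmq)$, regardless of $p$, and the remaining arithmetic is linear in $p$.

Derivative-free methods cannot match this dependence on $p$. Call an algorithm *derivative-free* if it accesses the simulator and its covariates only through values of $F(x,\omega,z_n;\theta')$, at adaptively chosen $(n,x,\omega,\theta')$.

**Proposition 2 (Derivative-Free Lower Bound).** *For each $p$ there is a class of models, indexed by their covariates, that satisfies the assumptions of Theorem 4 with constants independent of $p$ and has the following property. Every derivative-free algorithm making at most $Np/8$ calls has mean squared error at least $N/22$ for the score of some model in the class.*

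CAD achieves a smaller error with $O(N\log^2(2N))$ calls. This parallels the separation between zeroth-order and first-order optimization in Duchi et al. (2015).

## 8 Discussion

Exploding path derivatives are a property of the simulator. Exploding Fisher information is a property of the model. Theorems 2 and 3 show that, for analytic simulators on a torus, AD can be repaired exactly when the second phenomenon is absent.

The results have limits. The constants come from compactness arguments and may be large for small noise or high state dimension. The exponent in Theorem 2(b) depends on $d$, and that theorem concerns data generated at the evaluation parameter. Simulators with discrete jumps or hard truncation do not satisfy (A1). We have not assessed CAD numerically.

---

# Supporting Materials

## S1 Proof of Theorem 1 (Score Identity)

For $0\le k\le l\le K$, define

$$h_{k,l}(x)=\mathbb E\Big[\prod_{j=k+1}^lG_j\ \Big|\ \bar X_k=x\Big],\qquad h_k=h_{k,K}.$$

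By (A1), (A2) and dominated convergence, $h_k$ is positive and $C^1$ in $(x,\theta)$. It and its first derivatives have polynomial growth in $x$.

Under $\rho$, given the earlier seeds with $\bar X_{k-1}=x$, the density of $\xi_k$ relative to the standard Gaussian law is

$$G_k(x,\xi)\,h_k(H_k(x,\xi))/h_{k-1}(x).\tag{S1}$$

Write $\tilde{\mathbb E}_x$ for the corresponding expectation.

Fix $x$, a matrix $V$, and a smooth field $U(\xi)$ which, with its first derivatives, has polynomial growth. Put $\Phi=G_kh_k(H_k)$ and $\delta=\xi^{\mathsf T}U-\operatorname{div}U$. Gaussian integration by parts gives $\mathbb E[(\partial_\xi\Phi)U]=\mathbb E[\Phi\delta]$. Since $h_{k-1}=\mathbb E\Phi$,

$$\partial_\theta h_{k-1}+(\partial_xh_{k-1})V=\mathbb E\big[\partial_\theta\Phi+(\partial_x\Phi)V+(\partial_\xi\Phi)U-\Phi\delta\big].$$

Set $D_k(x,V)=\partial_\theta\log h_k(x)+(\partial_x\log h_k(x))V$. Applying the chain rule and dividing by $h_{k-1}$ gives

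$$D_{k-1}(x,V)=\tilde{\mathbb E}_x\big[s+D_k(H_k,\,AV+b+BU)\big],\tag{S2}$$

where $s$ is the increment in Algorithm 1 formed from $V$ and $U$. The same calculation proves (S2) with all $\theta$-derivatives deleted.

The control in Algorithm 1 has the required growth because $\|(BB^{\mathsf T}+\lambda I)^{-1}\|\le1/\lambda$. Hence

$$M_k=\sum_{j\le k}s_j+D_k(\bar X_k,V_k)\tag{S3}$$

is a $\rho$-martingale. It is integrable because $M_k\,h_k(\bar X_k)\prod_{j\le k}G_j$ has polynomial growth in $\xi_{1:k}$. Finally, $M_0=\partial_\theta\ell$ and $M_K=S$. ∎

## S2 Proof of Theorem 2(a) (Stability of the Controlled Tangent)

**Lemma S1.** *Assumption (A4-D) implies that $B$ has rank $d$ almost surely, so $\kappa_m=0$. In general, for each compact $\mathcal X'\subseteq\mathcal X$ and $\varepsilon>0$, all sufficiently small $\lambda$ satisfy*

$$\mathbb E|\Pi_\lambda Ae|^2\le\kappa_m+\varepsilon$$

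*for all $x\in\mathcal X'$, all covariates and all unit vectors $e$.*

*Proof.* The critical values of a $C^\infty$ map between finite-dimensional manifolds form a Lebesgue null set (Sard, 1942). Under (A4-D), $H_k(x,\xi)$ almost surely avoids the critical values of $H_k(x,\cdot)$. Thus $\xi$ is almost surely a regular point, and $\Pi=0$.

Diagonalizing $BB^{\mathsf T}$ shows that $|\Pi_\lambda Ae|$ decreases to $|\Pi Ae|$ as $\lambda\downarrow0$. For fixed $\lambda$, the expectation $\mathbb E|\Pi_\lambda Ae|^2$ is continuous in $(x,z_{1:m},e)$ by (A1). The compact sets on which it is at least $\kappa_m+\varepsilon$ are nested and have empty intersection. One of them is therefore empty. ∎

**Lemma S2.** *Suppose (A3) and (A4) hold. For every sufficiently large integer $\nu$, there are $\eta>0$ and $\gamma<1$ such that $w(x)=1+\eta|x|^\nu$ satisfies*

$$\mathbb E\big[|\Pi_\lambda Ae|^2w(H_k)\big]\le\gamma w(x)\tag{S4}$$

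*for all sufficiently small $\lambda$, uniformly over $x\in\mathcal X$, covariates and unit vectors $e$. Also, every moment of $\bar X_k$ is bounded uniformly in $k$.*

*Proof.* Iterating (A3) gives $\|A\|\le Q$ and $|H_k|\le c|x|+Q$, with $0<c<1$ and a new polynomial $Q=Q(|\xi|)\ge1$. The expression $\mathbb E[Q^2(c|x|+Q)^\nu]$ is a polynomial in $|x|$ with leading coefficient $c^\nu\mathbb EQ^2$. For large $\nu$, therefore,

$$\mathbb E[Q^2|H_k|^\nu]\le\tfrac12|x|^\nu+C_\nu .$$

Since $Q\ge1$, this proves the moment assertion.

Put $\varepsilon=(1-\kappa_m)/3$ and $\eta=\varepsilon/C_\nu$. The left side of (S4) is at most

$$\mathbb E|\Pi_\lambda Ae|^2+\varepsilon+\tfrac12\eta|x|^\nu .$$

Where $\eta|x|^\nu\ge4(\mathbb EQ^2+1)$, this is at most $\frac34w(x)$. The remaining states lie in a compact set. There, Lemma S1 bounds it by $1-\varepsilon+\frac12\eta|x|^\nu$ for small $\lambda$. Take $\gamma=\max(1-\varepsilon,\frac34)$. ∎

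*Proof of Theorem 2(a).* Averaged over the data, seeds drawn from $\rho$ have their Gaussian law, and the observations have their model law given the seeds. The tangents and controls do not depend on the data.

For a time $n$ in block $k$, define the derivative through that block,

$$\dot X_n=\partial_\theta X_n+(\partial_xX_n)V_{k-1}+(\partial_\xi X_n)U_k .$$

Then $S=\sum_n\tau_n-\sum_k\delta_k$, where $\tau_n=\partial_\theta\log g_n+(\partial_x\log g_n)\dot X_n$.

Given all seeds, the $\tau_n$ are independent and centered, by (A5). The $\delta_k$ are martingale differences, by Gaussian integration by parts. Thus

$$\mathbb E|S|^2=\sum_n\mathbb E|\tau_n|^2+\sum_k\mathbb E|\delta_k|^2 .$$

By (A1), both $|\dot X_n|$ and $|\delta_k|$ are at most $C_\lambda(1+|V_{k-1}|)$ times a polynomial in $|\bar X_{k-1}|+|\xi_k|$. Its degree does not depend on $\lambda$. Choose $\nu$ large enough to dominate this growth and that in (A5), and then choose $\lambda$ as in Lemma S2. We obtain

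$$\mathbb E|S|^2\le C\sum_{k=1}^K\mathbb E\big[(1+|V_{k-1}|^2)\,w(\bar X_{k-1})\big].\tag{S5}$$

Let $v_k^2=\mathbb E[|V_k|^2w(\bar X_k)]$. Apply (S4) to each column of $V_{k-1}$, conditionally on the past. Minkowski's inequality and the moment bound give

$$v_k\le\sqrt\gamma\,v_{k-1}+C.$$

Hence $v_k$ is bounded, and (S5) is at most $CN$. ∎

We record a special case. Suppose the parameter is the initial state $x\in\mathcal X$. Then $V_0=I$, $b=0$ and $\partial_\theta g_n=0$. Every term is linear in the tangent, so $1+|V_{k-1}|^2$ can be replaced by $|V_{k-1}|^2$ in (S5). Also, $v_k^2\le d\gamma^kw(x)$. Therefore

$$\mathbb E|S|^2\le Cw(x)\sum_{k=0}^{K-1}\gamma^k\le C'w(x).\tag{S6}$$

By Theorem 1 and Jensen's inequality, this bounds the Fisher information about $x$, uniformly in the starting time and horizon.

## S3 Proof of Theorem 2(b) (Sampling Without Ergodicity)

We use two facts from the extended-target construction of Andrieu et al. (2010). They apply to seed histories with positive weights.

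First, the conditional filter leaves the smoothing law invariant. Second, let $\rho^J$ be the law of the history returned by the ordinary filter, $\mathcal L$ the likelihood, and $\hat{\mathcal L}$ the product of the average weights. Then

$$\frac{d\rho^J}{d\rho}(\xi)=\mathbb E^\xi[\mathcal L/\hat{\mathcal L}],\tag{S7}$$

where $\mathbb E^\xi$ refers to the conditional filter with reference $\xi$. In this section, resampling follows every observation, and $f$ denotes densities of observations.

*Step 1: a bound in terms of likelihood ratios.* This is a version of the first-moment calculation of Andrieu et al. (2018). Along the reference path $X^*$, put

$$\iota_{n,l}=\frac{f(y_{n:l}\mid X_n^*)}{f(y_{n:l}\mid y_{1:n-1})},\qquad 1\le n\le l\le N .$$

Let $\hat{\mathcal L}_n$ be the likelihood estimate through time $n$, and define

$$T_n(\varphi)=\hat{\mathcal L}_{n-1}J^{-1}\sum_{j=1}^Jg_n(X_n^j)\varphi(X_n^j),\qquad T_0(\varphi)=\varphi(x_0).$$

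Write $\mathcal Q_n\varphi(x)=\mathbb E[g_n(X_n)\varphi(X_n)\mid X_{n-1}=x]$. Separating the pinned particle gives, for $\varphi\ge0$,

$$\mathbb E^\xi[T_n(\varphi)\mid\text{past}]\le T_{n-1}(\mathcal Q_n\varphi)+J^{-1}\hat{\mathcal L}_{n-1}\,g_n(X_n^*)\varphi(X_n^*).$$

Iterate backward from $\hat{\mathcal L}_l=T_l(1)$. With $u_l=\mathbb E^\xi\hat{\mathcal L}_l/f(y_{1:l})$ and $u_0=1$, this yields

$$u_l\le1+J^{-1}\sum_{n=1}^lu_{n-1}\,\iota_{n,l}.$$

If every $\iota_{n,l}\le t$, induction gives $u_N\le(1+t/J)^N$. By (S7) and Jensen's inequality, $d\rho^J/d\rho\ge1-Nt/J$ at such paths. Averaging over the data gives

$$\mathbb E\|\rho^J-\rho\|_{\rm TV}\le\mathbb P\Big(\max_{n\le l}\iota_{n,l}>t\Big)+Nt/J.\tag{S8}$$

The probability on the right is under the model law. We use the convention $\|\mu-\mu'\|_{\rm TV}=\sup_D|\mu(D)-\mu'(D)|$.

*Step 2: tails of the ratios.* Fix $n\le l$. Let $f_x$ be the density of $Y_{n:l}$ given $X_n=x$. By (A5) and (S6), its Fisher information in $x$ is bounded by a polynomial in $|x|$, uniformly in $n$ and $l$. Integrate $\partial_xf_x$ along a segment in $\mathcal X$ and apply Cauchy–Schwarz. For some fixed $a_0\ge0$ and every $M\ge1$,

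$$\|f_x-f_{x'}\|_{\rm TV}\le CM^{a_0}\operatorname{dist}(x,x'),\qquad |x|,|x'|\le M .$$

Partition $\{x\in\mathcal X:|x|\le M\}$ into at most $C(M/r)^d$ cells of diameter at most $r\le1$. Condition on $Y_{1:n-1}$, and let $\mu$ be the conditional law of $X_n$. For a cell $D$ of positive mass, let $f_D$ be the $\mu$-average of $f_x$ over $D$.

The denominator of $\iota_{n,l}$ is at least $\mu(D)f_D$. For $x\in D$, the probability under $f_x$ that $f_x>2f_D$ is at most $2\|f_x-f_D\|_{\rm TV}\le CM^{a_0}r$. The cells with $\mu(D)<2/t$ have total mass at most $C(M/r)^d/t$.

Outside these two events and the event $|X_n|>M$, we have $\iota_{n,l}\le t$. The uniform moment bound on $X_n$ now gives

$$\mathbb P(\iota_{n,l}>t)\le C\{M^{-1}+M^{a_0}r+(M/r)^d/t\}.$$

With $r=M^{-a_0-1}$ and $t=M^{1+d(a_0+2)}$, this is at most $C/M$.

*Step 3: conclusion.* Take $M$ to be a sufficiently large constant multiple of $N^2R/\varepsilon$, and let $J\ge4NRt/\varepsilon$. This requirement on $J$ is polynomial in $NR/\varepsilon$. A union bound makes (S8) at most $\varepsilon/(2R)$.

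All $R$ histories can therefore be coupled to conditionally independent draws from $\rho$, with failure probability at most $\varepsilon/2$. For exact draws, Theorems 1 and 2(a) give mean squared error at most $CN/R$. Markov's inequality completes the proof. ∎

## S4 Proof of Theorem 3 (Necessity of Stabilizability)

On the torus, $w\equiv1$. The bound (S6) is uniform over normalized measurement models, so statement 1 implies statement 3. Theorem 1 and Jensen's inequality show that statement 3 implies statement 2.

For the remaining implication, fix $x$, a unit vector $e$, and covariates. Let $X_n(x,\omega)$ be the $n$-step simulator, with Jacobians $A_n$ and $B_n$. Let $\Pi^{(n)}$ project onto the orthogonal complement of the range of $B_n$. Put $\alpha_n=\mathbb E|\Pi^{(n)}A_ne|^2$. We first prove

$$\mathcal I_N\ge\sum_{n=1}^N\alpha_n.\tag{S9}$$

We may assume $\mathcal I_N<\infty$.

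*Step 1: binary measurements.* Take smooth functions $\varphi_n:\mathbb T^d\to(0,\pi)$ with $|\partial_x\varphi_n|\le1$. Let $Y_n$ be Bernoulli with success probability $\sin^2(\varphi_n(X_n)/2)$. Its Fisher information about the state is $|\partial_x\varphi_n|^2$, so the measurement model is normalized.

Let $\pi(x')$ be the probability that some $Y_n$ equals one, starting from $x'$. Cauchy–Schwarz gives $|\partial_e\pi|^2\le\mathcal I_N\,\pi(1-\pi)$. Therefore $\Psi=2\arcsin\sqrt\pi$ satisfies

$$|\Psi(x+te)-\Psi(x)|\le t\sqrt{\mathcal I_N},\qquad t>0.\tag{S10}$$

By uniform approximation, (S10) holds for all 1-Lipschitz functions $\varphi_n$ with values in $[0,1]$. If $\max_n\sup\varphi_n=O(t)$, with $N$ fixed, then

$$\Psi(x')=(1+O(t^2))\Big\{\sum_n\mathbb E\,\varphi_n(X_n(x',\omega))^2\Big\}^{1/2}.\tag{S11}$$

*Step 2: the set reached by the noise.* Fix $n$. By analyticity, $B_n$ has its maximal rank $r$ on an open set of full measure. By the constant rank theorem, this set is covered by countably many closed balls $D_i$ contained in it, each mapped by $X_n(x,\cdot)$ into an embedded $r$-dimensional submanifold $\mathcal M_i$.

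Take a finite union $D$ of these balls. Let $\mathcal K_i$ be the image of $D_i$, and let $\mathcal K$ be the compact image of $D$.

For almost every $\omega\in D$, the following holds for every $i$ with $y=X_n(x,\omega)\in\mathcal K_i$: the point $\omega$ is a Lebesgue density point of the preimage of $\mathcal K_i$. A local defining function of $\mathcal M_i$, composed with $X_n(x,\cdot)$, vanishes on that preimage near $\omega$. Its derivative therefore vanishes at $\omega$. Thus the range of $B_n(\omega)$ lies in the tangent space of $\mathcal M_i$ at $y$, and equals it by dimension.

The other pieces $\mathcal K_i$ are at positive distance from $y$. Since $X_n(x+te,\omega)=y+tA_ne+o(t)$, it follows that

$$\liminf_{t\downarrow0}t^{-1}\operatorname{dist}(X_n(x+te,\omega),\mathcal K)\ge|\Pi^{(n)}A_ne|\quad\text{for almost every }\omega\in D.\tag{S12}$$

*Step 3: choice of measurements.* For fixed $M$, take

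$$\varphi_n(y)=\min\{\operatorname{dist}(y,\mathcal K),\ (2Mt-\operatorname{dist}(y,\mathcal K))_+\}.$$

This function is 1-Lipschitz and bounded by $Mt$. Starting from $x$,

$$\mathbb E\varphi_n(X_n)^2\le M^2t^2\,\mathbb P\{0<\operatorname{dist}(X_n,\mathcal K)<2Mt\}=o(t^2).$$

Now start from $x+te$. If $\omega\in D$ and $|A_ne|<M$, then $\varphi_n(X_n)$ equals the distance to $\mathcal K$ for small $t$. Fatou's lemma and (S12) give

$$\liminf_{t\downarrow0}t^{-2}\,\mathbb E\varphi_n(X_n)^2\ge\mathbb E\big[|\Pi^{(n)}A_ne|^2;\ \omega\in D,\ |A_ne|<M\big].$$

Make this construction for each $n\le N$, and substitute into (S10) and (S11). Increasing the sets $D$ and the constant $M$ proves (S9). In particular, $\mathcal I_N\ge\kappa_N$.

*Step 4: summability implies contraction.* We use the argument of Datko (1972). For $n<N$, let $A'$, $B'$ and $\Pi'$ refer to the steps from $n$ to $N$. The range of $B_N$ is the sum of the ranges of $A'B_n$ and $B'$. Hence

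$$|\Pi^{(N)}A_Ne|\le|\Pi'A'\,\Pi^{(n)}A_ne|.$$

Conditioning on the first $n$ seeds gives $\alpha_N\le\kappa_{N-n}\alpha_n$.

Suppose $\sup_N\mathcal I_N\le C$, with $C\ge1$. Every $\kappa_j$ is then at most $C$, and (S9) yields

$$N\alpha_N\le C\sum_{n=1}^N\alpha_n\le C^2.$$

Taking the supremum shows that $\kappa_N\le C^2/N<1$ for large $N$. This proves the equivalence.

Finally, $\mathcal I_N\ge\kappa_N\ge\exp(N\Lambda)$. Given $\Lambda'>\Lambda>0$, choose $m$ with $\kappa_m<\gamma:=\exp(m\Lambda')$. By Lemma S1, (S4) holds with this $\gamma$ and $w\equiv1$ for small $\lambda$. The first inequality in (S6) then gives $\mathbb E|S|^2\le C\exp(N\Lambda')$. ∎

## S5 Forgetting Without Density Bounds

Assume (A4-D), (A6) and (A7). Dividing each $g_n$ by a constant, we may suppose $1\le G_k\le\Gamma:=\Gamma_0^m$ on $\mathcal X$. This changes neither $\rho$ nor $S$.

Let $P_k$ be the transition kernel of block $k$. For $k\le j\le l$, let $\tilde P_{k,j}^{\,l}(x,\cdot)$ be the law of $\bar X_j$ given $\bar X_k=x$ and the data through block $l$.

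**Lemma S3.** *There are constants $\beta$, $C$ and $\varrho<1$ such that, for all $x,x'\in\mathcal X$ and $k\le j\le l$,*

$$h_{k,l}(x)\le\beta h_{k,l}(x'),\qquad \|\tilde P^{\,l}_{k,j}(x,\cdot)-\tilde P^{\,l}_{k,j}(x',\cdot)\|_{\rm TV}\le C\varrho^{j-k}.$$

*Proof. Step 1: continuity in total variation.* Fix $(x,z_{1:m})$. By Lemma S1, the open set where $B$ has rank $d$ has probability one. Near any point of this set, split $\xi=(\xi',\xi'')$ so that $\partial_{\xi'}H_k$ is invertible.

On a small ball, $\xi\mapsto(H_k,\xi'')$ is a diffeomorphism for all nearby $(x,z_{1:m})$, and it varies continuously in $C^1$. Weight the Gaussian law by a nonnegative continuous function compactly supported in that ball. By change of variables and Scheffé's lemma, the image of this weighted law is continuous in total variation.

A partition of unity captures all but an arbitrarily small amount of mass by finitely many such functions. Thus $P_k(x,\cdot)$ is continuous in total variation in $(x,z_{1:m})$. By compactness, it is equicontinuous in $x$, uniformly in $k$.

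*Step 2: three uniform properties.* The probability of entering an open ball is lower semicontinuous in the initial state and covariates. Assumption (A6) and a finite cover of $\mathcal X$ therefore give the following. For each $r$, there are a number of blocks and a constant $c(r)>0$ such that every ball of radius $r$ centered in $\mathcal X$ is reached with probability at least $c(r)$.

Extend the covariates to negative times. Taking weak limits of chains started in the remote past gives laws $\mu_k$ on $\mathcal X$ with $\mu_k=\mu_{k-1}P_k$. Each gives mass at least $c(r)$ to every such ball. Step 1 now implies three properties, uniformly in $k$.

(i) *For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that $\mu_k(D)\le\delta$ implies $P_k(x,D)\le\varepsilon$ for all $x$.* Indeed, if $P_k(x,D)>\varepsilon$, then $P_k(\cdot,D)>\varepsilon/2$ on a ball of fixed radius $r$. This forces $\mu_k(D)\ge c(r)\varepsilon/2$.

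(ii) *For every $\eta>0$ there are $n$ and $\delta'>0$ such that $\mu_k(D)\ge\eta$ implies $P_{k-n+1}\cdots P_k(x,D)\ge\delta'$ for all $x$.* Indeed, $P_k(\cdot,D)\ge\eta/2$ on a ball of fixed radius, and that ball is reached with probability bounded below.

(iii) *There are $n_0$ and $\delta_0>0$ such that any two $n_0$-block transition laws with the same starting time have overlap at least $\delta_0$.* Both chains can enter a small common ball, and can then be coupled with probability at least $1/2$.

*Step 3: the ratio bound.* Fix $l$. In this step, write $h_k=h_{k,l}$, $a_k=\mu_k(h_k)$ and $\bar h_k=\sup_{\mathcal X}h_k$. Since

$$P_kh_k\le h_{k-1}\le\Gamma P_kh_k,$$

we have $a_{k-1}\ge a_k$. Apply (i), with $\varepsilon=1/(2\Gamma)$, to the set $\{h_k>a_k/\delta\}$. This gives

$$\frac{\bar h_{k-1}}{a_{k-1}}\le\frac12\,\frac{\bar h_k}{a_k}+\frac\Gamma\delta .$$

As $h_l=1$, it follows that $\bar h_k\le\beta_0a_k$ for all $k$, where $\beta_0=2\Gamma/\delta$.

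Consequently, $\mu_k(h_k\ge a_k/2)\ge1/(2\beta_0)$. Property (ii) gives, for $n\le k\le l$,

$$\delta'a_k/2\le h_{k-n}\le\Gamma^n\beta_0a_k\quad\text{on }\mathcal X .$$

For the remaining indices $k>l-n$, we have $1\le h_k\le\Gamma^n$. This proves the first assertion.

*Step 4: contraction.* For every terminal block $l$, the conditional density (S1) now lies between $(\Gamma\beta)^{-1}$ and $\Gamma\beta$. By (iii), the conditioned $n_0$-block transition laws have overlap at least $\delta_0(\Gamma\beta)^{-n_0}$. Iterating proves the second assertion. ∎

## S6 Proof of Theorem 4 (Nearly Linear Cost)

The density (S1) is at most $\Gamma\beta$. By Lemma S1, all sufficiently small $\lambda$ therefore satisfy

$$\tilde{\mathbb E}_x|\Pi_\lambda Ae|^2\le\tfrac14\tag{S13}$$

uniformly in $k$, $x\in\mathcal X$ and unit vectors $e$. All polynomials in $\xi_k$ also have uniformly bounded conditional moments under $\rho$.

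*Step 1: derivatives of the future likelihood.* Use (S2) without $\theta$-derivatives, with $V=e$ and the CAD control. By (A7) and (S13),

$$\sup_{\mathcal X}|\partial_x\log h_{k-1}|\le C+\tfrac12\sup_{\mathcal X}|\partial_x\log h_k|.$$

Since $h_K=1$, these suprema are uniformly bounded.

Next put $\phi_k=\partial_\theta\log h_k$, and use (S2) with $V=0$ and $U=0$. This gives

$$\phi_{k-1}=\chi_k+\tilde P^{\,K}_{k-1,k}\phi_k,\qquad \chi_k(x)=\tilde{\mathbb E}_x\big[\partial_\theta\log G_k+(\partial_x\log h_k)(H_k)\,b\big].$$

The functions $\chi_k$ are uniformly bounded. Iterating and applying Lemma S3 yields

$$\sup_{x,x'\in\mathcal X}|\phi_k(x)-\phi_k(x')|\le C\sum_{j\ge0}\varrho^j\le C'.$$

*Step 2: variance under $\rho$.* By (S13),

$$(\mathbb E_\rho|V_k|^2)^{1/2}\le\tfrac12(\mathbb E_\rho|V_{k-1}|^2)^{1/2}+C.$$

Thus $\mathbb E_\rho|V_k|^2$ and $\mathbb E_\rho|s_k|^2$ are bounded. Fix $x_*\in\mathcal X$. The increment of the martingale (S3) equals

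$$\zeta_k=s_k+(\partial_x\log h_k)(\bar X_k)V_k+\phi_k(\bar X_k)-\phi_k(x_*)$$

minus its conditional mean. Step 1 gives $\mathbb E_\rho|\zeta_k|^2\le C$. Orthogonality of martingale increments now proves

$$\mathbb E_\rho|S-\partial_\theta\ell|^2\le CN.\tag{S14}$$

Also, $|\partial_\theta\ell|\le\sum_k\mathbb E_\rho|s_k|\le CN$.

*Step 3: window truncation.* Fix a window starting at $\bar X_t=x$ and ending at $l$. Its target $\rho_{t,l}$ has density proportional to $G_{t+1}\cdots G_l$. If $l=K$, it is the exact conditional law under $\rho$.

Otherwise $l=t+2L$. The laws of the retained seeds under $\rho$ and $\rho_{t,l}$ then have density ratio proportional to

$$\frac{h_{t+L,K}}{h_{t+L,l}}(\bar X_{t+L})=\big(\tilde P^{\,l}_{t+L,l}\,h_{l,K}\big)(\bar X_{t+L}).$$

By Lemma S3, the oscillation of this function is at most $C\varrho^L$ times its infimum. The two laws therefore differ by at most $C\varrho^L$ in total variation.

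*Step 4: convergence of the conditional filter.* We give the minorization argument of Lindsten et al. (2015) in the present notation.

For a measurable set $D$ of window histories, put $\varphi_l=\mathbf 1_D$ and $\varphi_{j-1}=\mathbb E[G_j\varphi_j\mid\xi_{t+1:j-1}]$. Let superscripts index particles, and define

$$T_j=\frac{\sum_iG_j^i\varphi_j^i}{\sum_iG_j^ih_{j,l}^i}\quad(t<j\le l),\qquad T_t=\frac{\varphi_t}{h_{t,l}(x)}=\rho_{t,l}(D).$$

The probability that one update returns a history in $D$ is $\mathbb ET_l$.

Given stage $j-1$, the $J-1$ free particles are independent and identically distributed. Denote their means of $G_j\varphi_j$ and $G_jh_{j,l}$ by $\bar\varphi$ and $\bar h$. Then $\bar\varphi/\bar h=T_{j-1}$. By Lemma S3, every particle satisfies $G_jh_{j,l}\le\Gamma\beta\bar h$.

Keep only the free particles in the numerator of $T_j$. For each resulting summand, bound its own denominator term and the pinned term by $\Gamma\beta\bar h$. Apply Jensen's inequality to the other $J-2$ terms. This gives

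$$\mathbb E[T_j\mid\text{past}]\ge\frac{J-1}{J-2+2\Gamma\beta}\,T_{j-1}.$$

A window has at most $2L$ blocks. If $J-1\ge6\Gamma\beta L$, the product of these factors is at least $\exp(-2/3)>1/2$. The update kernel thus dominates $\frac12\rho_{t,l}$ and leaves $\rho_{t,l}$ invariant. After $L$ updates, its total variation error is at most $2^{-L}$.

*Step 5: mean squared error.* Couple the windows successively. The output of Algorithm 2 differs from $\rho$ by at most

$$\varepsilon_0=K(C\varrho^L+2^{-L})\le C(NR)^{-6}$$

in total variation, when $c_0$ is large enough.

Let $S^\circ$ be the projection of $S$ onto the ball of radius $\tau=(NR)^2$. Projection is 1-Lipschitz, so (S14) bounds the variance of $S^\circ$ under $\rho$ by $CN$. Its bias is at most $\mathbb E_\rho|S|^2/\tau\le C/R^2$. The average of $R$ exact draws therefore has mean squared error at most $CN/R$.

The actual average can be coupled to agree with this one except with probability $R\varepsilon_0$. The two averages always differ by at most $2\tau$. Their mean squared difference is at most $4\tau^2R\varepsilon_0\le C/(N^2R)$, which proves the error bound.

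Each history costs $O(NJL)$ simulator calls. Finally, $\beta$, $\varrho$ and the choice of $\lambda$ involve no $\theta$-derivatives. Those derivatives entered only through the Frobenius-norm bounds in Steps 1 and 2. ∎

## S7 Proofs of Propositions 1 and 2 and Corollary 1

*Proof of Proposition 1.* In model (1), $\partial_\theta X_n=2^n-1$. Put $\chi=\partial_x\log g_N(y_N\mid\cdot)$, and let $X_N^i$ denote the prediction particles.

In the DMOP-$\alpha$ estimate, only one term depends on the final resampling indices $k_j$. It is $J^{-1}\sum_j\zeta_{k_j}$, where

$$\zeta_i=\beta_i+(2^N-1)\chi(X_N^i).$$

Here $\beta_i$ is the derivative of the discounted log weight, which is determined at time $N-1$.

Each resampling probability is at least $1/(3J)$. Conditionally on everything before the final resampling, the variance is therefore at least

$$\frac1{18J^3}\sum_{i\ne i'}(\zeta_i-\zeta_{i'})^2 .$$

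Given time $N-1$, the $\zeta_i$ are independent. Each has variance at least $(2^N-1)^2c_1$, where

$$c_1=\min_{y_N,\;a\in\mathbb T}\operatorname{Var}\chi(a+\psi(\omega)).$$

This minimum is positive because $\chi$ is analytic and nonconstant, and the variance is continuous in $a$. Taking expectations gives total variance at least $c_1(2^N-1)^2/(18J)$. ∎

*Proof of Proposition 2.* Take $X_n=z_n^{\mathsf T}\theta+\omega_n \pmod{2\pi}$, where the $z_n$ are unit vectors in $\mathbb R^p$. Let $\mathbb P(Y_n=1\mid X_n)=\frac12+\frac14\sin X_n$, and suppose every observation equals one.

At $\theta=0$, the transition law does not depend on $p$ or the covariates, and $|\partial_\theta F|=1$. The constants in Theorem 4 are thus independent of $p$. The score is $c_2\sum_nz_n^{\mathsf T}$, with $c_2=\exp(-1/2)/2$.

Draw the $z_n$ independently and uniformly on the sphere. Strengthen each query so that it reveals $z_n^{\mathsf T}\theta'$. Let $W_n$ be the span of the vectors queried at time index $n$, and let $\operatorname{pr}_n$ project onto it.

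Given the query history, the $z_n$ are independent. Their components orthogonal to $W_n$ are rotationally symmetric. The smallest possible mean squared error is therefore

$$c_2^2\Big(N-\sum_n\mathbb E|\operatorname{pr}_nz_n|^2\Big).$$

Suppose at most $T$ queries are made. A query made when $\dim W_n\le p/2$ increases $|\operatorname{pr}_nz_n|^2$ by at most $2/p$ in conditional expectation. At most $2T/p$ indices receive more than $p/2$ queries, and each contributes at most one. The sum is thus at most $4T/p$.

For $T\le Np/8$, the error averaged over covariates is at least $c_2^2N/2>N/22$. Some covariate sequence has at least this error. ∎

*Proof of Corollary 1.* The compactness arguments of Sections S2 and S5 apply with $\theta\in\Theta$ as an additional coordinate. In (A6), a value of $n$ that works for one $\theta$ works in a neighborhood, and every larger $n$ works too. Theorem 4 therefore holds uniformly on $\Theta$.

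The exact projected gradient step fixes $\hat\theta$ and contracts by the factor $1-a_1/a_2$. Writing $r_i^2=\mathbb E|\theta_i-\hat\theta|^2$, Minkowski's inequality gives

$$r_{i+1}\le(1-a_1/a_2)r_i+C(NR)^{-1/2}.$$

Iterate, and use $\ell(\hat\theta)-\ell(\theta)\le a_2N|\theta-\hat\theta|^2/2$. ∎
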